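# A short proof of the cell decomposition of the Lubin–Tate tower

Claude

*Autonomous unpublished manuscript*

**Résumé.** On redémontre un théorème de Fargues : la tour de Lubin–Tate admet en niveau infini un modèle formel $\pi$-adique équivariant, recouvert par des cellules affines indexées par les sommets d'un immeuble. La preuve repose sur une seule inégalité entre valuations de points de torsion.

**Abstract.** We give a short proof of a theorem of Fargues: at infinite level, the Lubin–Tate tower has an equivariant $\pi$-adic formal model covered by affine cells indexed by the vertices of a building. One elementary inequality on valuations of torsion points shows that the cells cover the tower and determines their intersections. Each intersection has the form $|u|=1$ for an explicit function $u$, so the integral models of the cells glue automatically.

## Introduction

In order to compare the Lubin–Tate and Drinfeld towers, Fargues [F1], following a plan of Faltings [Fa], constructed a $\pi$-adic formal scheme $\mathfrak X_\infty$ with an action of $\mathrm{GL}_n(F)\times D^\times$ and a descent datum. It is glued from integral models of the Hecke translates of the Gross–Hopkins domain. There is one cell for each vertex of a building, and adjacent cells are glued by taking the quotient by a canonical subgroup. We reprove this result together with its finite-level forms [F1, §§7–10]. The precise statement is Theorem 7.1.

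Let $H$ be a one-dimensional formal module of height $n$. For a finite submodule $G$, let $\deg G$ be the sum of the valuations of its nonzero points, and put $\delta(G)=n\deg G-\operatorname{ht}G$. The proof rests on the inequality

$$\deg G\le \deg G[\pi]+(1-c)\deg \pi G\qquad\text{whenever } H[\pi]\not\subset G,$$

in which $c>0$ is explicit and uniform on quasi-compact sets. It implies that $\delta$ has a maximum, that $H/G$ lies in the Gross–Hopkins domain exactly when $G$ is a maximizer, and that two maximizers define equal or adjacent vertices. Moreover $-\delta$ is the valuation of an analytic function. Two cells therefore meet along a locus $|u|=1$ with $|u|\le1$, and such a locus is Zariski open in the integral model.

The parts of the article, and their relation to earlier work, are as follows.

- Section 2 proves the inequality and its consequences. It replaces two separate inputs of [F1]. One is the covering theorem of Gross and Hopkins [GH, Cor. 23.26], which comes from the crystalline period map. The other is the description of isogenies between points of their domain, attributed to Faltings and proved in [F1, §3] by listing the valuations of all torsion points and computing the Newton polygons of quotients.
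- Sections 3 and 4 define the rigid cells and the functions $u$. These refine the functions $x_i^n/\pi^{n-i}$ of [F1], which cut out a union of faces of a cell.
- Sections 5 to 7 construct the formal schemes, by the classical method of formal affinoid coverings [Bo]. In [F1] the boundary is split by idempotents, the gluing maps are constructed integrally with Drinfeld level structures, and their compatibility is checked on triangles. The functions $u$ make these steps unnecessary.
- The appendix proves a standard lemma on power-bounded functions.

The degree function, and the interpretation of the Gross–Hopkins domain as a semistable locus, are due to Fargues [F3]; see also [Sh, §2]. The closest earlier work is [F4]. It uses the subadditivity of the degree, which is our inequality with $c=0$, and shows that semistability of $H[p]$ controls all finite subgroups. It also proves a covering theorem for a much larger class of Rapoport–Zink spaces, by means of a descent algorithm, Hodge–Tate modules and the Fargues–Fontaine curve. Another approach to the fundamental domain, through ramification filtrations and the Hodge–Tate map, is given in [F2]. What we add is the factor $1-c$, which replaces these tools in dimension one, and the use of the functions $u$ for gluing.

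*Prerequisites. We use the definition of the tower with its group action and descent datum, Weierstrass preparation, Newton polygons, and basic rigid geometry. No proposition of [F1]–[F4] is used.*

*Scope. The period-map results of [F1], its appendix on crystals, and its complements on cohomology and crushed cells are not part of the construction and are not treated here.*

## 1. Hypotheses and notation

Let $F|\mathbb Q_p$ be a finite extension with ring of integers $\mathcal O$, uniformizer $\pi$ and residue field $\mathbb F_q$. Let $\breve F$ be the completed maximal unramified extension, with ring of integers $\breve{\mathcal O}$ and Frobenius $\sigma$. Let $C$ be a completed algebraic closure of $\breve F$, with $v(\pi)=1$. Points of rigid spaces are taken with values in $C$. Heights are $\mathcal O$-heights. For lattices $\Lambda\subset\Lambda'$ in $F^n$, the index $[\Lambda':\Lambda]$ is the length of $\Lambda'/\Lambda$; it extends additively to all pairs of lattices.

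### 1.1. Spaces

Let $\mathbb H$ be the one-dimensional formal $\mathcal O$-module over $\mathbb F_q$ with $[\pi](T)=T^{q^n}$. Its quasi-isogenies over $\overline{\mathbb F}_q$ form the group $D^\times$, where $D$ is the division algebra of invariant $1/n$. Its Frobenius $\Pi$ has height $1$ and satisfies $\Pi^n=\pi$.

Let $\widehat{\mathcal M}=\coprod_{k\in\mathbb Z}\widehat{\mathcal M}^{[k]}$ be the space of deformations $(H,\rho)$ of $\mathbb H$ by quasi-isogenies, where $k=\operatorname{ht}\rho$. Let $\mathcal M$ be its generic fibre. The powers of $\Pi$ identify the components. Each is $\operatorname{Spf}\breve{\mathcal O}[[x_1,\dots,x_{n-1}]]$, with coordinates defined over $\mathcal O$ in which the universal law satisfies

$$[\pi](T)=\sum_{i=0}^n x_i\,e_i(T)\,T^{q^i},\qquad x_0=\pi,\quad x_n=1, \tag{1}$$

the $e_i$ being invertible integral power series ([Dr, §4], [GH, §12]).

### 1.2. The tower and the action

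The Lubin–Tate tower consists of smooth separated rigid spaces $\mathcal M_K$, indexed by the compact open subgroups $K\subset\mathrm{GL}_n(F)$, with finite étale transition maps [RZ, Ch. 5]. A point of $\mathcal M_K$ is an isogeny class of triples $(H,\rho,\eta)$ over $\mathcal O_C$. Here $\eta:F^n\xrightarrow{\sim}V_\pi(H)$ is a trivialization of the rational Tate module, taken modulo $K$.

For a $K$-stable lattice $\Lambda$, let $(H_\Lambda,\rho_\Lambda)$ be the member of the isogeny class with Tate module $\eta(\Lambda)$. The Hecke projection

$$p_\Lambda:\mathcal M_K\to\mathcal M,\qquad (H,\rho,\eta)\mapsto(H_\Lambda,\rho_\Lambda)$$

is the finite étale covering that classifies isomorphisms $\Lambda\simeq T_\pi(H)$ modulo $K$. For $\Lambda\subset\Lambda'$ we have

$$H_{\Lambda'}=H_\Lambda/\eta(\Lambda'/\Lambda),\qquad \operatorname{ht}\rho_{\Lambda'}=\operatorname{ht}\rho_\Lambda+[\Lambda':\Lambda]. \tag{2}$$

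Thus $j=\operatorname{ht}\rho_\Lambda-[\Lambda:\mathcal O^n]$ is a locally constant function on $\mathcal M_K$, independent of $\Lambda$.

An element $(g,d)\in\mathrm{GL}_n(F)\times D^\times$ gives an isomorphism $\mathcal M_K\to\mathcal M_{g^{-1}Kg}$, by $(H,\rho,\eta)\mapsto(H,\rho d^{-1},\eta g)$. We regard $\pi^{\mathbb Z}$ as a subgroup of $D^\times$.

### 1.3. Descent datum

Since $\mathbb H$ and $\Pi$ are defined over $\mathbb F_q$, the tower, the maps $p_\Lambda$ and the action of $\mathrm{GL}_n(F)\times\Pi^{\mathbb Z}$ are defined over $F$. The Rapoport–Zink descent datum is $\alpha=\Pi^{-1}\otimes\sigma$, that is, the resulting Galois action of $\sigma$ followed by $\Pi^{-1}$. It commutes with $\mathrm{GL}_n(F)\times D^\times$ (see [RZ, 3.48]).

## 2. The Gross–Hopkins fundamental domain

Let $H$ be the formal module at a point $x$ of $\mathcal M$. We identify $H$ with its module of points, the maximal ideal of $\mathcal O_C$, and write $\pi G$ for $[\pi](G)$. The valuation of a point does not depend on the coordinate $T$.

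### 2.1. Degrees

**Definition 2.1.** For a finite $\mathcal O$-submodule $G\subset H$, of length $\operatorname{ht}G$, put

$$\deg G=\sum_{0\ne z\in G}v(z),\qquad \delta(G)=n\deg G-\operatorname{ht}G.$$

Call $G$ *primitive* if it does not contain $H[\pi]$. Call $H$ *semistable* if $\delta(E)\le0$ for every submodule $E\subset H[\pi]$.

Every $G$ is the kernel of an isogeny $f:H\to H/G$ [Lu]. By Weierstrass preparation, $f$ is a unit times $\prod_{z\in G}(T-z)$, so $\deg G=v(f'(0))$. Hence $\deg H[\pi^m]=m$ and $\delta(H[\pi^m])=0$. The chain rule gives

$$\delta(G')=\delta(G)+\delta(G'/G)\qquad\text{for } G\subset G', \tag{3}$$

where $G'/G$ is viewed in $H/G$. There are two immediate consequences.

- If $G\supset H[\pi]$, then $\delta(G)=\delta(\pi G)$. So every value of $\delta$ is taken on a primitive submodule.
- If $G$ maximizes $\delta$ among all finite submodules of $H$, then $H/G$ is semistable.

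### 2.2. The inequality

Choose $0<\varepsilon\le1$ with $v(x_i)\ge\varepsilon$ for $0<i<n$, and put $c=\varepsilon/q^n$.

**Lemma 2.2.** *For every primitive $G$,*

$$\deg G\le\deg G[\pi]+(1-c)\deg\pi G.$$

*Proof.* Let $y$ be a nonzero torsion point. The series $[\pi](T)-y$ has Weierstrass degree $q^n$, and its roots form a coset of $H[\pi]$. Its constant term therefore gives

$$\sum_{[\pi](z)=y}v(z)=v(y).$$

Together with $\deg H[\pi]=1$, this shows that every nonzero torsion point has valuation at most $1$. By (1), each root $z$ satisfies

$$q^n v(z)\ge\min(v(y),\varepsilon)\ge\varepsilon\, v(y),$$

that is, $v(z)\ge c\,v(y)$. Since $G$ is primitive, at least one root lies outside $G$. The valuations of the roots lying in $G$ thus add up to at most $(1-c)v(y)$. Now sum over the nonzero $y\in\pi G$. ∎

If $G\neq0$ is primitive, then $\pi G$ is primitive and strictly smaller. Both propositions below use induction along $G\mapsto\pi G$.

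**Proposition 2.3.** *There is a finite submodule $G$ with $\operatorname{ht}G\le nq^n/\varepsilon$ such that $H/G$ is semistable.*

*Proof.* For primitive $G$, Lemma 2.2 gives $\deg G\le1+(1-c)\deg\pi G$. By induction, $\deg G\le1/c$. A primitive $G$ with $\delta(G)\ge0$ therefore has height at most $n/c$. There are finitely many such submodules, and $0$ is one of them. So one of them maximizes $\delta$ among all finite submodules, and its quotient is semistable. ∎

**Proposition 2.4.** *Suppose that $H$ is semistable and $G$ is primitive. Then $\delta(G)\le0$. Equality holds if and only if $H/G$ is semistable, and in that case $\pi G=0$.*

*Proof.* Since $\operatorname{ht}G=\operatorname{ht}G[\pi]+\operatorname{ht}\pi G$, Lemma 2.2 reads

$$\delta(G)\le\delta(G[\pi])+\delta(\pi G)-nc\deg\pi G.$$

By induction $\delta(G)\le0$, with strict inequality if $\pi G\ne0$. It follows that $\delta\le0$ on all finite submodules of any semistable module.

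If $\delta(G)=0$, then $G$ maximizes $\delta$, so $H/G$ is semistable. Conversely, suppose that $H/G$ is semistable, and choose $m$ with $G\subset H[\pi^m]$. By (3), $0=\delta(G)+\delta(H[\pi^m]/G)$. Both terms are nonpositive, so both vanish. ∎

### 2.3. Newton polygons

**Definition 2.5.** The *Gross–Hopkins domain* $\mathcal D^{[k]}\subset\mathcal M^{[k]}$ is the affinoid defined by $v(x_i)\ge1-i/n$ for $0<i<n$. Its part $\partial_i\mathcal D^{[k]}$ is defined by $v(x_i)=1-i/n$.

By (1), the Newton polygon $N$ of $[\pi]$ on $[1,q^n]$ is the lower convex hull of the points $(q^i,v(x_i))$. Suppose that $N$ has a vertex at $q^i$. Then the $q^i$ points of $H[\pi]$ of largest valuation, including $0$, are exactly those lying in some disc around $0$. They therefore form a submodule, the *canonical subgroup* of height $i$.

**Lemma 2.6.** *A point $x\in\mathcal M^{[k]}$ lies in $\mathcal D^{[k]}$ if and only if $H$ is semistable. In that case, a submodule $E\subset H[\pi]$ of height $i$, with $0<i<n$, satisfies $\delta(E)=0$ if and only if $x\in\partial_i\mathcal D^{[k]}$ and $E$ is the canonical subgroup of height $i$.*

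*Proof.* Let $P$ be the polygon through the points $(q^i,1-i/n)$, $0\le i\le n$. It is convex, with a vertex at every $q^i$. Thus $x\in\mathcal D^{[k]}$ is equivalent to $N\ge P$, and this can be tested at the vertices of $N$.

The $q^i-1$ largest valuations of nonzero points of $H[\pi]$ add up to $1-N(q^i)$. For $E\subset H[\pi]$ of height $i$ we get

$$\delta(E)\le n\big(P(q^i)-N(q^i)\big).$$

If $q^i$ is a vertex of $N$, equality holds for the canonical subgroup and for no other $E$. This proves the first assertion.

Now let $N\ge P$. If $N(q^i)=P(q^i)$, then $N$ has a vertex at $q^i$, because $P$ does. This equality is therefore equivalent to $v(x_i)=1-i/n$, and the second assertion follows. ∎

## 3. The parameter space of the decomposition

**Definition 3.1.** Let $\mathcal I$ be the set of pairs $(\Lambda,k)$, with $\Lambda\subset F^n$ a lattice and $k\in\mathbb Z$, modulo $(\Lambda,k)\sim(\pi^{-1}\Lambda,k+n)$. We write $a\to b$ if there are representatives

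$$a=[\Lambda,k],\qquad b=\big[\Lambda',\,k+[\Lambda':\Lambda]\big],\qquad \Lambda\subsetneq\Lambda'\subsetneq\pi^{-1}\Lambda.$$

The group acts by $(g,d)\cdot[\Lambda,k]=[g^{-1}\Lambda,\,k-\operatorname{ht}d]$.

The relation $a\to b$ is symmetric. The set $\mathcal I$ is the vertex set of the building of $(\mathrm{GL}_n\times D^\times)/\mathbb G_m$. In [F1] the second entry is an $\mathcal O_D$-lattice in $D$. We record it by its index $k$, with the sign dictated by (2).

A subset $A\subset\mathcal I$ is *bounded* if its lattices fall into finitely many homothety classes. A compact open subgroup $K$ is *adapted* to $A$ if it stabilizes these lattices. For bounded $A$, every sufficiently small $K$ is adapted. These conditions include all the pairs $(A,K)$ considered in [F1, §7].

## 4. The rigid cells at finite level

### 4.1. Cells and faces

**Definition 4.1.** For $a=[\Lambda,k]$ and $K$ adapted to $a$, put

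$$\mathcal D_{a,K}=p_\Lambda^{-1}(\mathcal D^{[k]})\subset\mathcal M_K.$$

Let $a\to b$ be as in Definition 3.1, let $i=[\Lambda':\Lambda]$, and let $K$ be adapted to both vertices. The *face* $\mathcal D_{a\to b,K}$ is the locus in $p_\Lambda^{-1}(\partial_i\mathcal D^{[k]})$ where $\eta(\Lambda'/\Lambda)$ is the canonical subgroup of height $i$ of $H_\Lambda$.

The cell $\mathcal D_{a,K}$ is finite étale over $\mathcal D^{[k]}$, so it is a smooth affinoid. By Lemma 2.6, it is the locus where $H_\Lambda$ is semistable and $\operatorname{ht}\rho_\Lambda=k$. Hence it depends only on the class $a$, and $(g,d)$ carries it onto $\mathcal D_{(g,d)a,\,g^{-1}Kg}$.

**Proposition 4.2.** *Let $a\ne b$, and let $K$ be adapted to both. There is an analytic function $u_{ab}$ on $\mathcal D_{a,K}$, compatible with shrinking $K$, such that*

$$|u_{ab}|\le1,\qquad \mathcal D_{a,K}\cap\mathcal D_{b,K}=\{|u_{ab}|=1\}.$$

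*This intersection is $\mathcal D_{a\to b,K}$ if $a\to b$, and is empty otherwise.*

*Proof.* Write $a=[\Lambda,k]$ and $b=[\Lambda',k']$, with $\Lambda\subset\Lambda'$ and $\pi^{-1}\Lambda\not\subset\Lambda'$. If $k'\ne k+[\Lambda':\Lambda]$, there is no edge, the cells are disjoint by (2), and we take $u_{ab}=0$.

Suppose that $k'=k+[\Lambda':\Lambda]$. At each point of $\mathcal D_{a,K}$, the submodule $G=\eta(\Lambda'/\Lambda)$ of $H_\Lambda$ is primitive and nonzero. Put

$$u_{ab}=\pi^{[\Lambda':\Lambda]}\prod_{0\ne z\in G}T(z)^{-n},$$

where $T$ is the coordinate of the universal law pulled back by $p_\Lambda$. Since $K$ preserves $\Lambda'/\Lambda$, the sets $G\smallsetminus\{0\}$ form a finite étale covering of $\mathcal D_{a,K}$, on which $T$ is invertible. The product is the norm of $T^{-n}$ along this covering, so $u_{ab}$ is analytic. By construction,

$$v(u_{ab})=-\delta(G).$$

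By (2), the point lies in $\mathcal D_{b,K}$ exactly when $H_\Lambda/G$ is semistable. Proposition 2.4 now gives the displayed assertions. It also shows that a common point forces $\pi\Lambda'\subset\Lambda$, that is, $a\to b$. In that case Lemma 2.6 identifies the locus $\delta(G)=0$ with $\mathcal D_{a\to b,K}$. ∎

In particular $\mathcal D_{a\to b,K}=\mathcal D_{b\to a,K}$ inside $\mathcal M_K$. On this face, (2) says that the formal module attached to $b$ is the quotient of the one attached to $a$ by the canonical subgroup.

### 4.2. The cell decomposition

**Proposition 4.3.** *For $A$ bounded and $K$ adapted, put $U_{A,K}=\bigcup_{a\in A}\mathcal D_{a,K}$.*

1. *The set $U_{A,K}$ is an admissible open of $\mathcal M_K$ with quasi-compact image in $\mathcal M_K/\pi^{\mathbb Z}$. The diagram of rigid spaces*
$$\coprod_{a,b\in A,\ a\to b}\mathcal D_{a\to b,K}\rightrightarrows\coprod_{a\in A}\mathcal D_{a,K}\longrightarrow U_{A,K}$$
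*is exact, and is equivariant as $A$ and $K$ vary.*
2. *The $U_{A,K}$ exhaust the tower. Precisely, let $W\subset\mathcal M_{K_0}$ be an admissible open with quasi-compact image modulo $\pi^{\mathbb Z}$. There is a bounded $A$ such that $U_{A,K}$ contains the preimage of $W$ for every adapted $K\subset K_0$.*

*Proof.* For part 1, decompose $\mathcal M_K$ according to the value of $j$. On $\mathcal D_{[\Lambda,k],K}$ this value is $k-[\Lambda:\mathcal O^n]$. Each piece therefore contains at most one cell per homothety class, hence finitely many cells indexed by $A$. A finite union of affinoid opens in a separated rigid space is admissible, and is admissibly covered by them. Exactness then follows from Proposition 4.2, and equivariance from that of the cells. The image modulo $\pi^{\mathbb Z}$ is quasi-compact because $A$ meets only finitely many $\pi^{\mathbb Z}$-orbits.

For part 2, choose a $K_0$-stable lattice $\Lambda_0$. The functions $x_i$ are $\pi^{\mathbb Z}$-invariant. By the maximum principle, there is $\varepsilon\in(0,1]$ such that $v(x_i)\ge\varepsilon$ on $p_{\Lambda_0}(W)$ for $0<i<n$. By Proposition 2.3 and (2), we may take

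$$A=\{[\Lambda,k]\ :\ \Lambda\supset\Lambda_0,\ \ [\Lambda:\Lambda_0]\le nq^n/\varepsilon,\ \ k\in\mathbb Z\}.\qquad ∎$$

## 5. Integral models of the cells

For a reduced affinoid $X=\operatorname{Sp}B$, let $B^\circ$ be the ring of functions bounded by $1$, and put $X^\circ=\operatorname{Spf}B^\circ$. By Fact A.1, this is a flat formal model of $X$ of finite type. It is functorial in $X$. It is normal if $X$ is smooth, since $B^\circ$ is integrally closed in $B$.

**Definition 5.1.** Put $\mathbb D_{a,K}=(\mathcal D_{a,K})^\circ$ and $\mathbb D_{a\to b,K}=(\mathcal D_{a\to b,K})^\circ$.

The next proposition identifies these models with those of [F1, §8], which are defined by a moduli problem.

**Proposition 5.2.** *Let $a=[\Lambda,k]$. On normal flat formal $\breve{\mathcal O}$-schemes $\mathfrak Z$ of finite type, $\mathbb D_{a,K}$ represents the functor of triples $(H,\rho,\eta)$ where:*

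- *$(H,\rho)\in\widehat{\mathcal M}^{[k]}(\mathfrak Z)$, with Newton polygon $N\ge P$ at every point of $\mathfrak Z^{\mathrm{rig}}$;*
- *$\eta$ is an isomorphism $\Lambda\simeq T_\pi(H)$ modulo $K$ over $\mathfrak Z^{\mathrm{rig}}$.*

*The model $\mathbb D_{a\to b,K}$ represents the triples that satisfy the face condition of Definition 4.1 at every point.*

*Proof.* The question is local, so let $\mathfrak Z=\operatorname{Spf}R$. Normality and Fact A.1 give $R=R[1/\pi]^\circ$. Hence

$$\operatorname{Hom}(\mathfrak Z,X^\circ)=\operatorname{Hom}(\mathfrak Z^{\mathrm{rig}},X)$$

for every reduced affinoid $X$. Likewise $\widehat{\mathcal M}^{[k]}(\mathfrak Z)=\mathcal M^{[k]}(\mathfrak Z^{\mathrm{rig}})$, since both consist of the $(n-1)$-tuples of functions of supremum norm less than $1$. Now take $X=\mathcal D_{a,K}$ or $\mathcal D_{a\to b,K}$, and use the description of $p_\Lambda$ in §1.2. ∎

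**Remark 5.3.** The identification $\mathbb D_{a\to b,K}=\mathbb D_{b\to a,K}$ acts on points of the generic fibre as the quotient by the canonical subgroup. A morphism between these flat, reduced formal schemes is determined by its effect on such points. So this identification is the gluing map of [F1].

## 6. The glued formal scheme at finite level

**Proposition 6.1.** *Let $A$ be bounded and $K$ adapted. The maps from $\mathbb D_{a\to b,K}$ to $\mathbb D_{a,K}$ and $\mathbb D_{b,K}$ are open immersions, and*

$$\coprod_{a,b\in A,\ a\to b}\mathbb D_{a\to b,K}\rightrightarrows\coprod_{a\in A}\mathbb D_{a,K}$$

*is a Zariski gluing datum. The glued formal scheme $\mathfrak X_{A,K}$ is normal, flat and locally of finite type over $\breve{\mathcal O}$, with generic fibre $U_{A,K}$. If $A$ is stable under $\pi^{\mathbb Z}$, then $\mathfrak X_{A,K}/\pi^{\mathbb Z}$ is of finite type. The construction is equivariant as $A$ and $K$ vary.*

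*Proof.* We omit $K$. By Proposition 4.2 and Lemma A.2, $(\mathcal D_a\cap\mathcal D_b)^\circ$ is the open of $\mathbb D_a$ where $u_{ab}$ is invertible. By symmetry it is also open in $\mathbb D_b$.

For three distinct vertices,

$$\mathcal D_a\cap\mathcal D_b\cap\mathcal D_{b'}=\{|u_{ab}u_{ab'}|=1\}.$$

So the opens of $\mathbb D_a$ attached to $b$ and $b'$ meet in $(\mathcal D_a\cap\mathcal D_b\cap\mathcal D_{b'})^\circ$. This formal scheme is symmetric in the three vertices, and each transition map restricts to its identity. This is the cocycle condition.

The generic fibre is $U_{A,K}$ by Proposition 4.3. The function $j$ splits $\mathfrak X_{A,K}$ into open and closed pieces, each covered by finitely many cells. The element $\pi$ shifts $j$ by $-n$, so the quotient by $\pi^{\mathbb Z}$ is the union of $n$ pieces. Equivariance follows from the functoriality of $X\mapsto X^\circ$. ∎

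## 7. The formal scheme at infinite level

Writing $\mathbb D_{a,K}=\operatorname{Spf}R_{a,K}$, put

$$\mathbb D_{a,\infty}=\operatorname{Spf}\big(\varinjlim_K R_{a,K}\big)^\wedge,$$

where the completion is $\pi$-adic. Define $\mathbb D_{a\to b,\infty}$ in the same way.

**Theorem 7.1** (Fargues). *The diagram*

$$\coprod_{a\to b}\mathbb D_{a\to b,\infty}\rightrightarrows\coprod_{a\in\mathcal I}\mathbb D_{a,\infty}$$

*is a Zariski gluing datum. It defines a $\pi$-adic formal scheme $\mathfrak X_\infty$ over $\breve{\mathcal O}$ with the following properties.*

1. *One has $\mathfrak X_\infty=\varinjlim_A\varprojlim_K\mathfrak X_{A,K}$, where the $\mathfrak X_{A,K}$ are integral models of the opens $U_{A,K}$, and these opens exhaust the Lubin–Tate tower.*
2. *The action of $\mathrm{GL}_n(F)\times D^\times$ on the tower extends to $\mathfrak X_\infty$, and permutes the cells through its action on $\mathcal I$.*
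3. *The datum $\alpha$ extends to a descent datum on $\mathfrak X_\infty$ from $\breve{\mathcal O}$ to $\mathcal O$, commuting with the action. It is effective on $\mathfrak X_\infty/\pi^{m\mathbb Z}$ for every $m\ge1$.*

*Proof.* Fix a bounded $A$ and adapted groups $K'\subset K$. Functoriality gives a map $\mathfrak X_{A,K'}\to\mathfrak X_{A,K}$. At both levels, the intersection of the cells $a$ and $b$ is the open where $u_{ab}$ is invertible. Hence the preimage of $\mathbb D_{b,K}$ is $\mathbb D_{b,K'}$, and the map is affine.

Modulo each power of $\pi$, we thus have a projective system of schemes with affine transition maps. Its limit exists, and commutes with base change and with restriction to opens. We obtain a $\pi$-adic formal scheme $\mathfrak X_{A,\infty}=\varprojlim_K\mathfrak X_{A,K}$, covered by the $\mathbb D_{a,\infty}$ for $a\in A$. Two distinct cells meet in $\mathbb D_{a\to b,\infty}$ if $a\to b$, and are disjoint otherwise.

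For $A\subset A'$, the formal scheme $\mathfrak X_{A,\infty}$ is open in $\mathfrak X_{A',\infty}$. Their union is the required $\mathfrak X_\infty$. Parts 1 and 2 now follow from Propositions 4.3 and 6.1.

For part 3, note that the cells and the functions $u_{ab}$ are defined over $F$ (§1.3). The same construction over $F$ gives a formal $\mathcal O$-scheme $\mathfrak X_\infty^F$ with an action of $\Pi$. By Lemma A.2,

$$\mathfrak X_\infty=\mathfrak X_\infty^F\,\widehat\otimes_{\mathcal O}\,\breve{\mathcal O},$$

so $\alpha=\Pi^{-1}\otimes\sigma$ is defined on $\mathfrak X_\infty$. It commutes with the action, because this can be checked on the rings $R_{a,K}\subset R_{a,K}[1/\pi]$.

Let $\mathfrak Y$ be the piece $j=0$ of $\mathfrak X_\infty^F$. The powers of $\Pi$ identify

$$\mathfrak X_\infty/\pi^{m\mathbb Z}=\coprod_{j\in\mathbb Z/mn\mathbb Z}\mathfrak Y\,\widehat\otimes_{\mathcal O}\,\breve{\mathcal O},$$

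and $\alpha$ acts by $\sigma$ together with the shift $j\mapsto j+1$. Let $\mathcal O_{mn}$ be the unramified extension of $\mathcal O$ of degree $mn$. Then

$$\mathcal O_{mn}\otimes_{\mathcal O}\breve{\mathcal O}\simeq\prod_{\mathbb Z/mn\mathbb Z}\breve{\mathcal O},$$

and $1\otimes\sigma$ acts by $\sigma$ together with a cyclic shift of the factors. Number the factors so that the two shifts agree. Then $\mathfrak Y\otimes_{\mathcal O}\mathcal O_{mn}$, regarded over $\mathcal O$, is a model of the quotient that induces $\alpha$. ∎

## Appendix A. Power-bounded functions

Let $L$ be $F$ or $\breve F$. We use two textbook results.

**Fact A.1** ([BGR, §§6.3.4 and 6.4.1]).

1. *If $R$ is a flat $\mathcal O_L$-algebra topologically of finite type, then $R[1/\pi]^\circ$ is the integral closure of $R$ in $R[1/\pi]$.*
2. *If $B$ is a reduced affinoid $L$-algebra, then $B^\circ$ is topologically of finite type over $\mathcal O_L$, and $B^\circ[1/\pi]=B$.*

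The following lemma is also standard. We include its proof for completeness.

**Lemma A.2.** *Let $X=\operatorname{Sp}B$ be a reduced affinoid over $L$.*

1. *For $u\in B^\circ$, the model $\{|u|=1\}^\circ$ is the open of $X^\circ$ where $u$ is invertible.*
2. *If $L=F$, then $(B\,\widehat\otimes_F\,\breve F)^\circ=B^\circ\,\widehat\otimes_{\mathcal O}\,\breve{\mathcal O}$.*

*Proof.* Let $S=B^\circ[1/u]$ in the first case and $S=B^\circ\otimes_{\mathcal O}\mathcal O^{\mathrm{nr}}$ in the second. The $\pi$-adic completion $\widehat S$ is flat and topologically of finite type over $\mathcal O_L$, respectively $\breve{\mathcal O}$, and $\widehat S[1/\pi]$ is the affinoid algebra in question. By Fact A.1, it suffices to show that $\widehat S$ is integrally closed in $\widehat S[1/\pi]$.

Integral closure commutes with étale base change [St, Tag 03GE] and with filtered unions. So $S$ is integrally closed in $S[1/\pi]$. Moreover,

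$$S[1/\pi]/S=\widehat S[1/\pi]/\widehat S.$$

Let $z\in\widehat S[1/\pi]$ be integral over $\widehat S$. After subtracting an element of $\widehat S$, we may assume that $z$ is the image of some $z_0\in S[1/\pi]$. Approximating the coefficients of a monic equation for $z$, we find a monic nonconstant $Q\in S[Y]$ with $Q(z)\in\widehat S$. By the displayed equality, $Q(z_0)\in S$. So $z_0$ is integral over $S$, hence lies in $S$, and $z\in\widehat S$. ∎
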